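\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\esssup}{esssup}
\DeclareMathOperator{\essinf}{essinf}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Moment asymptotics for branching random walks: a short proof]
{A short proof of the moment asymptotics\\ for branching random walks in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

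\begin{abstract}
Let $m_n$ be the $n$-th moment of the local or global population size of a
branching random walk on $\Z^d$ with i.i.d.\ branching and killing rates, and let
$\langle\cdot\rangle$ be the average over the rates. G\"un, K\"onig and Sekulovi\'c
found the first two terms of the large-time asymptotics of
$\log\langle m_n^p\rangle$, using spine techniques, an expansion over trees and a
large-deviation principle.

We give a short proof that needs none of these tools. An $\ell^2$-estimate in
finite boxes compares $\langle m_n^p\rangle$ with $\langle m_1^{np}\rangle$ up to a
factor polynomial in time, and the result then follows from the classical case
$n=1$. The comparison requires no regularity of the tails of the rates. We also
treat potentials with negative essential supremum, for which the formula has to be
corrected.
\end{abstract}

\maketitle

\section{Introduction}

In a random medium of branching and killing rates, the expected size of a
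population is dominated by rare regions in which reproduction is unusually fast.
This effect, called intermittency, has been studied in depth for the first moment
of the number of particles, which solves the parabolic Anderson model; see
\cite{GM90,GM98} and the survey \cite{GK05}.

The higher moments of the \emph{branching random walk in random environment
(BRWRE)} were considered by Albeverio, Bogachev, Molchanov and Yarovaya
\cite{A00}, who found the leading term of their annealed asymptotics for
Weibull-type tails. Extensions of this first-order result are reviewed in
\cite{KY21}. The second term, which reflects the shape of the favourable regions,
was identified by G\"un, K\"onig and Sekulovi\'c \cite{GKS13}; see also
\cite[Section~5]{K20}. We know of no other proof of their theorem. The purpose of
this paper is to derive it from an elementary inequality between the higher
moments and the first one.

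\subsection{Branching random walk in random environment}

Let $\xi_0$ and $\xi_2$ be independent i.i.d.\ fields of positive numbers on
$\Z^d$. We write $\Prob$ and $\langle\cdot\rangle$ for probability and expectation
with respect to them. Fix $\kappa>0$. Given the fields, a particle at $z$ jumps to
each neighbour at rate $\kappa$, splits into two at rate $\xi_2(z)$ and dies at
rate $\xi_0(z)$, independently of all other particles. Expectation for the process
started from one particle at $x$ is denoted by $E_x$. If $\eta(t,y)$ is the number
of particles at $y$ at time $t$ and $\eta(t)=\sum_y\eta(t,y)$, we put
\[
m_n(t,x,y)=E_x[\eta(t,y)^n],\qquad m_n(t,x)=E_x[\eta(t)^n],\qquad n\in\N .
\]
Furthermore, let
\[
\xi=\xi_2-\xi_0,\qquad b=\esssup\xi(0),\qquad
H(t)=\log\langle\e^{t\xi(0)}\rangle,\qquad
H_2(t)=\log\langle\e^{t\xi_2(0)}\rangle .
\]
Throughout, $H_2(t)$ is assumed to be finite for all $t>0$.

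\subsection{Connection with the parabolic Anderson model}

Let $\Delta f(x)=\sum_{y\sim x}[f(y)-f(x)]$, and let $X$ be, under $\PP_x$, the
random walk with generator $\kappa\Delta$ started at $x$. The first moment solves
$\partial_tm_1=\kappa\Delta m_1+\xi m_1$ and is given by the Feynman-Kac formula
\cite{GM90}
\begin{equation}\label{FK}
m_1(t,x,y)=\EE_x\Big[\e^{\int_0^t\xi(X_s)\dd s};\,X_t=y\Big],\qquad
m_1(t,x)=\sum_y m_1(t,x,y).
\end{equation}
Its annealed asymptotics are known under the following condition.

\begin{assumption}\label{ass-DE}
For some $\rho\in[0,\infty]$ and all $c\in(0,1)$, we have
$\frac1t[H(ct)-cH(t)]\to\rho c\log c$ as $t\to\infty$.
\end{assumption}

Put $\chi(\infty)=1$ and, for $\rho<\infty$,
\[
\chi(\rho)=\frac12\inf_{\nu}\sum_{z\in\Z}
\Big[\big(\sqrt{\nu(z+1)}-\sqrt{\nu(z)}\big)^2-\rho\,\nu(z)\log\nu(z)\Big],
\]
where $\nu$ runs over the probability measures on $\Z$. Then $0\le\chi\le1$ and
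$\chi(0)=0$. G\"artner and Molchanov \cite[Theorem~1.2]{GM98} proved that, for an
i.i.d.\ potential $\xi$ with finite $H$ satisfying Assumption~\ref{ass-DE} and for
every $N\in\N$,
\begin{equation}\label{GM}
\langle m_1^N(t,0)\rangle=\e^{\Psi_N(t)+o(t)},\qquad\text{where}\quad
\Psi_N(t)=H(Nt)-2d\kappa\chi(\rho/\kappa)Nt .
\end{equation}
As in \cite{GKS13}, we take this result on $m_1$ as known. We use only its
statement, and it is the only asymptotic result that we import.

\subsection{Moments of the BRWRE}

We will assume that $H_2$ satisfies Assumption~\ref{ass-DE}. Then so does $H$, with
the same $\rho$, because $\frac1t[H(t)-H_2(t)]$ has the finite limit
$-\essinf\xi_0(0)$. For one part of the result we also need the case $k=1$ of
\cite[Assumption~1.2]{GKS13}:

\begin{assumption}\label{ass-growth}
$H_2'(t)=\langle\xi_2(0)\e^{t\xi_2(0)}\rangle/\langle\e^{t\xi_2(0)}\rangle
\le\e^{o(t)}$ as $t\to\infty$.
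\end{assumption}

\begin{theorem}[Moments of the BRWRE]\label{thm-main}
Let $H_2$ satisfy Assumption~\ref{ass-DE}, and fix $n,p\in\N$ and $x\in\Z^d$. Put
$N=np$ if $b\ge0$, and $N=p$ if $b<0$. Then, as $t\to\infty$,
\begin{equation}\label{main}
\langle m_n^p(t,x)\rangle
=\exp\Big(H(Nt)-2d\kappa\chi(\rho/\kappa)Nt+o(t)\Big).
\end{equation}
The same formula holds for $\langle m_n^p(t,x,x)\rangle$. If $\rho<\infty$ or
Assumption~\ref{ass-growth} is satisfied, then it holds for
$\langle m_n^p(t,x,y)\rangle$ for every $y\in\Z^d$.
\end{theorem}

This is \cite[Theorem~1.3]{GKS13}, with two differences. First, the growth
condition for $\rho=\infty$ is needed here only for $y\neq x$. Second, the theorem
is stated there with $N=np$ regardless of the sign of $b$. For $b<0$ and $n\ge2$
that statement is false, as was in fact anticipated in \cite[Section~1.5]{GKS13}.
For example, if $\xi_2\equiv1$ and $\xi_0\equiv2$, then
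$m_2(t,x)\ge m_1(t,x)=\e^{-t}$, whereas $H(2t)=-2t$ and $\rho=0$. The case $b<0$
can occur only if $\xi_2$ is bounded. Theorem~\ref{thm-main} thus gives the
original formula whenever it is true, and the correct one otherwise.

The proof in \cite{GKS13} derives from the many-to-few lemma \cite{HR17} an exact
formula for $m_n$ as a sum over numbered trees. It then establishes a
large-deviation principle for the local times of tree-indexed walks and adapts the
proof of \eqref{GM} to them, separately for $\rho<\infty$ and $\rho=\infty$. We
replace all of this by Theorem~\ref{thm-comp} below, which is proved from scratch
in Section~\ref{sec-comp}. Theorem~\ref{thm-main} is deduced in
Section~\ref{sec-proof}.

\subsection{Discussion}

Let us explain the idea. In a finite box in which $\kappa\Delta+\xi$ has principal
eigenvalue $\lambda>0$, the $k$-th moment of the population is at most
$\e^{k\lambda t}$, up to a prefactor. On the other hand, $\e^{\lambda t}$ is
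bounded by a trace, that is, by a sum of first moments. This reduces $m_k$ to
$m_1^k$ without any knowledge of the size of $\lambda$. The prefactor contains the
possibly huge rate $\xi_2$, but this is compensated, since a splitting contributes
only during a time of order $1/\lambda$. Particles that leave the box are handled
by the Cauchy-Schwarz inequality, with exponents chosen so that the total power of
$\e^{\lambda t}$ does not increase.

The ingredients have well-known sources. The equations for the moments are
classical and underlie \cite{A00}. Obtaining the growth $\e^{k\lambda t}$ from
them by induction is standard in non-random media; see e.g.\ \cite{KhY19}.
Restricting to large boxes and passing to the principal eigenvalue is a basic
technique for the parabolic Anderson model \cite{GM98,GK00,BK01}. The reduction of
the lower bound to $m_1$ by Jensen's inequality is taken from \cite{GKS13}. Our
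contribution is a bound that is uniform in the medium and in the box, and its use
to reduce the upper bound to the statement of \eqref{GM} as well.

Theorem~\ref{thm-comp} does not require Assumption~\ref{ass-DE}. It shows that,
up to a factor polynomial in $t$, the moment $\langle m_n^p(t,x)\rangle$ equals
$\langle m_1^{np}(t,x)\rangle$ if $b>0$, and $\langle m_1^p(t,x)\rangle$ if
$b\le0$. (For $b>0$, the summand $1$ in \eqref{comp} is negligible: apply
Lemma~\ref{lem-annealed} to a fixed box so large that $\lambda_B>0$ with positive
probability.) Hence the moment asymptotics in all four universality classes of
\cite{HKM06} carry over to $m_n$, as was expected in \cite[Section~1.5]{GKS13}.

\section{Comparison of $m_n$ with $m_1$ via finite boxes}\label{sec-comp}

In this section we assume only that $H_2$ is finite. The letter $C$ denotes
constants that may depend on $d$, $\kappa$, the order of the moments and the law
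of the medium, but on nothing else. We abbreviate
\[
V_N(t)=\langle m_1^N(t,0,0)\rangle .
\]

\begin{theorem}[Comparison]\label{thm-comp}
Let $t\ge0$ and $x\in\Z^d$.
\begin{enumerate}
\item[(i)] For every $N\in\N$,
\begin{equation}\label{comp}
\langle m_N(t,x)\rangle\le C(1+t)^{(2d+1)N}\big(1+V_N(t)\big).
\end{equation}
\item[(ii)] If $b\le0$, then $m_n(t,x)\le C(1+t)^{n-1}m_1(t,x)$ almost surely, for
every $n\in\N$.
\end{enumerate}
\end{theorem}

We need some notation. For a finite non-empty set $B\subset\Z^d$, let $\eta_B(t)$
be the number of particles at time $t$ whose ancestral path has not left $B$. The
path of any given particle is bounded on $[0,t]$, so $\eta_B(t)\uparrow\eta(t)$ as
$B\uparrow\Z^d$. Let $\Hcal_B$ be the symmetric matrix obtained by restricting
$\kappa\Delta+\xi$ to $B$ with zero boundary condition, and let $\lambda_B$ be its
largest eigenvalue. The Feynman-Kac formula in $B$ reads
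\begin{equation}\label{FKB}
\e^{t\Hcal_B}(x,y)
=\EE_x\Big[\e^{\int_0^t\xi(X_s)\dd s};\,X_{[0,t]}\subset B,\ X_t=y\Big].
\end{equation}

The functions $u_k(t)=(E_x[\eta_B(t)^k])_{x\in B}$ are locally bounded in $t$,
because $\eta_B$ is dominated by a Yule process with rate $\max_B\xi_2$. Condition
on the first jump, death or splitting. After a splitting, the population is a sum
of two independent copies, so the binomial theorem gives
\[
\partial_tu_k=\Hcal_Bu_k+\xi_2\sum_{i=1}^{k-1}\binom ki u_iu_{k-i},\qquad
u_k(0)=\one,
\]
with pointwise products. Hence $u_1(t)=\e^{t\Hcal_B}\one$ and
\begin{equation}\label{duhamel}
u_k(t)=u_1(t)+\sum_{i=1}^{k-1}\binom ki\int_0^t
\e^{s\Hcal_B}\big[\xi_2\,u_i(t-s)\,u_{k-i}(t-s)\big]\dd s .
\end{equation}

Fix $K_0>0$ with $\Prob(\xi_0(0)\le K_0)\ge\frac12$, and put
\[
K=K_0+2d\kappa,\qquad
\mu_B=\max\Big\{0,\ \lambda_B,\ \max_B\xi_2-K\Big\}.
\]
The next two lemmas show that $\mu_B$ controls all the moments in $B$, and that it
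is in turn controlled by $m_1$.

\begin{lemma}\label{lem-quenched}
For $k\in\N$, $x\in B$ and $t\ge0$,
\[
E_x[\eta_B(t)^k]\le C|B|^k(1+t)^{k-1}\e^{kt\mu_B}.
\]
\end{lemma}

\begin{proof}
Write $\mu=\mu_B$. We prove by induction that the right-hand side bounds the
Euclidean norm $\|u_k(t)\|$. We use that $\|\e^{s\Hcal_B}f\|\le\e^{s\mu}\|f\|$, that
$\|fg\|\le\|f\|\,\|g\|$, and that $\xi_2\le\mu+K$ on $B$. The first of these facts
gives $\|u_1(t)\|\le|B|\e^{t\mu}$. For $k\ge2$, by the induction hypothesis, each
integral in \eqref{duhamel} has norm at most
\[
C|B|^k(1+t)^{k-2}(\mu+K)\int_0^t\e^{s\mu}\e^{k(t-s)\mu}\dd s
\le C|B|^k(1+t)^{k-2}\e^{kt\mu}\,(\mu+K)\int_0^t\e^{-s\mu}\dd s .
\]
Since $\mu\ge0$, we have $(\mu+K)\int_0^t\e^{-s\mu}\dd s\le1+Kt$, and the claim
follows.
\end{proof}

\begin{lemma}\label{lem-annealed}
For $N\in\N$ and $t\ge0$, we have
$\langle\e^{Nt\mu_B}\rangle\le3|B|^N(1+V_N(t))$.
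\end{lemma}

\begin{proof}
By \eqref{FKB} and \eqref{FK},
\[
\e^{t\lambda_B}\le\tr\e^{t\Hcal_B}\le\sum_{z\in B}m_1(t,z,z),
\]
so $\langle\e^{Nt\lambda_B}\rangle\le|B|^NV_N(t)$ by Minkowski's inequality and
shift invariance. Keeping in \eqref{FK} only the path that does not jump, we get
\[
m_1(t,z,z)\ge\e^{t(\xi(z)-2d\kappa)}
\ge\e^{t(\xi_2(z)-K)}\,\one\{\xi_0(z)\le K_0\},
\]
so $\langle\e^{Nt(\xi_2(z)-K)}\rangle\le2V_N(t)$ by the independence of $\xi_0$ and
$\xi_2$. It remains to average the inequality
$\e^{Nt\mu_B}\le1+\e^{Nt\lambda_B}+\sum_{z\in B}\e^{Nt(\xi_2(z)-K)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-comp}]
(i) We may take $x=0$. Put $a=2d\kappa(\e-1)+K$ and, for $j\ge0$,
\[
B_j=\{z\in\Z^d\colon|z|_\infty\le at+j\},\qquad
W_j=|B_j|(1+t)\,\e^{t\mu_{B_j}}.
\]
We decompose $\eta(t)=\sum_{j\ge0}D_j$, where $D_0=\eta_{B_0}(t)$ and
$D_j=\eta_{B_j}(t)-\eta_{B_{j-1}}(t)$ for $j\ge1$.

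The number $J$ of jumps of $X$ up to time $t$ is Poisson distributed with mean
$2d\kappa t$, and leaving $B_{j-1}$ requires $J>at+j-1$. Since
$\xi\le\mu_{B_j}+K$ on $B_j$, formula \eqref{FKB} and Markov's inequality for
$\e^J$ yield, for $j\ge1$,
\[
E_0[D_j]\le\e^{t(\mu_{B_j}+K)}\,\PP_0(J>at+j-1)
\le\e^{t(\mu_{B_j}+K)}\,\e^{2d\kappa(\e-1)t-at-j+1}
=\e^{1-j}\,\e^{t\mu_{B_j}}.
\]
Together with Lemma~\ref{lem-quenched} for $j=0$, this shows that
$E_0[D_j]\le C\e^{-j}W_j$ for all $j\ge0$. Since $0\le D_j\le\eta_{B_j}(t)$, the
same lemma gives $E_0[D_j^{2N-1}]\le CW_j^{2N-1}$. By the Cauchy-Schwarz
inequality,
\[
E_0[D_j^N]\le E_0[D_j]^{1/2}\,E_0[D_j^{2N-1}]^{1/2}\le C\e^{-j/2}W_j^N .
\]
Now apply Minkowski's inequality for $\langle E_0[\,\cdot\,]\rangle$ and then
Lemma~\ref{lem-annealed}:
\[
\langle m_N(t,0)\rangle^{1/N}\le\sum_{j\ge0}\big\langle E_0[D_j^N]\big\rangle^{1/N}
\le C(1+t)\big(1+V_N(t)\big)^{1/N}\sum_{j\ge0}\e^{-j/(2N)}|B_j|^2 .
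\]
As $|B_j|\le C(1+t)^d(1+j)^d$, the last sum is at most $C(1+t)^{2d}$. This proves
\eqref{comp}.

(ii) If $b\le0$, then $u_1\le1$, and $\xi_2$ is bounded by the constant
$\essinf\xi_0(0)$. We claim that $u_k(t)\le C(1+t)^{k-1}u_1(t)$. If this holds for
all orders below $k$, then the bracket in \eqref{duhamel} is at most
$C(1+t)^{k-2}u_1(t-s)$. The matrix $\e^{s\Hcal_B}$ has non-negative entries and
maps $u_1(t-s)$ to $u_1(t)$, so the claim follows for $k$. Finally, let
$B\uparrow\Z^d$.
\end{proof}

\section{Proof of the main result}\label{sec-proof}

Let $N$ be as in Theorem~\ref{thm-main}, and write $\Psi=\Psi_N$. We first note
that
\begin{equation}\label{rate}
\lim_{t\to\infty}\Psi(t)/t=Nb .
\end{equation}
Indeed, $H(t)/t\to b$. This suffices if $b=\infty$, while for $b<\infty$ it forces
$\rho=0$ and hence $\chi(\rho/\kappa)=0$.

\subsection{Proof of the lower bound}

We have $m_n\ge m_1^n$ by Jensen's inequality, and $m_n\ge m_1$ because particle
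numbers are integers. Thus, for either value of $N$,
\[
\langle m_n^p(t,x)\rangle\ge\langle m_n^p(t,x,y)\rangle
\ge\langle m_1^N(t,x,y)\rangle ,
\]
and it suffices to show that the last term is at least $\e^{\Psi(t)+o(t)}$.

\medskip\noindent\emph{The case $y=x$.} We have to prove that
\begin{equation}\label{diag}
V_N(t)\ge\e^{\Psi(t)+o(t)}.
\end{equation}
Adding a positive constant to $\xi_2$ leaves $\rho$ unchanged and multiplies
$V_N(t)$ and $\e^{\Psi(t)}$ by the same factor. In proving \eqref{diag} we may
therefore assume that $b>0$. By \eqref{GM}, Jensen's inequality and \eqref{comp},
\[
\e^{\Psi(t)+o(t)}=\langle m_1^N(t,0)\rangle\le\langle m_N(t,0)\rangle
\le\e^{o(t)}\big(1+V_N(t)\big).
\]
By \eqref{rate}, the left-hand side grows at least exponentially. Hence the
summand $1$ is negligible, and \eqref{diag} follows.

\medskip\noindent\emph{The case $y\ne x$.} Here we may use
Assumption~\ref{ass-growth}, since it is automatic for $\rho<\infty$. Indeed,
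Assumption~\ref{ass-DE} with $c=\frac12$ then shows that
$H_2(2t)/(2t)-H_2(t)/t$ is bounded for large $t$. Hence $H_2(t)=O(t\log t)$, and by
convexity $H_2'(t)\le H_2(2t)/t=O(\log t)$.

Put $\eps=1/(1+H_2'(Nt))$, so that $\e^{-o(t)}\le\eps\le1$. For $t>1$, the Markov
property in \eqref{FK} gives
\[
m_1(t,x,y)\ge m_1(t-\eps,x,x)\,m_1(\eps,x,y).
\]
By Harris' inequality (see \cite{EPW67}), non-negative, coordinatewise
non-decreasing functions $F,G$ of finitely many independent real random variables
satisfy $\langle FG\rangle\ge\langle F\rangle\langle G\rangle$. By \eqref{FKB},
both factors above are increasing limits of such functions of $\xi$. Therefore
\begin{equation}\label{harris}
\langle m_1^N(t,x,y)\rangle\ge V_N(t-\eps)\,\langle m_1^N(\eps,x,y)\rangle .
\end{equation}

Fix a shortest lattice path from $x$ to $y$, with $\ell$ steps. With probability
at least $2^{-\ell-1}$ we have $\xi_0\le K_0$ at all its sites. On this event, the
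walks that follow exactly this path contribute at least
$\e^{-K\eps}(\kappa\eps)^\ell/\ell!$ to $m_1(\eps,x,y)$. So the second factor in
\eqref{harris} is at least $\e^{-o(t)}$.

By \eqref{diag}, the first factor is at least $\e^{\Psi(t-\eps)+o(t)}$. Since
$t\mapsto\Psi(t)-H_2(Nt)$ is non-increasing and $H_2$ is convex,
\[
\Psi(t)-\Psi(t-\eps)\le H_2(Nt)-H_2(Nt-N\eps)\le N\eps H_2'(Nt)\le N .
\]
This finishes the proof of the lower bound.

\subsection{Proof of the upper bound}

As $m_n(t,x,y)\le m_n(t,x)$, we need only consider the global population. If
$b\ge0$, then $N=np$, and Jensen's inequality gives $m_n^p\le m_N$. By
\eqref{comp}, the bound $V_N(t)\le\langle m_1^N(t,0)\rangle$ and \eqref{GM},
\[
\langle m_n^p(t,x)\rangle\le\langle m_N(t,x)\rangle
\le\e^{o(t)}\big(1+\e^{\Psi(t)+o(t)}\big)=\e^{\Psi(t)+o(t)},
\]
where the last step uses \eqref{rate} and $b\ge0$. If $b<0$, then $N=p$, and
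Theorem~\ref{thm-comp}(ii) and \eqref{GM} give
\[
\langle m_n^p(t,x)\rangle\le\e^{o(t)}\langle m_1^p(t,x)\rangle=\e^{\Psi(t)+o(t)} .
\]
The proof of Theorem~\ref{thm-main} is complete.\qed

\end{document}
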